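# The Subspace-Constrained Tyler's Estimator: Phase Transition, Optimal Basin and Global Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subspace-constrained Tyler's estimator (STE) is known to recover a subspace from a very accurate initialization when the dimension-scaled signal-to-noise ratio $\delta_{\rm S}$ exceeds the shrinkage parameter $\gamma$. We find the exact threshold at which the true subspace becomes attracting, and the exact convergence rate, for every noiseless dataset whose inliers span that subspace. We enlarge the known basin of attraction, and show that the new basin condition is optimal up to an absolute constant when $\delta_{\rm S}^2\le\gamma<\delta_{\rm S}\le1/2$. For nearly isotropic outliers we remove the initialization hypothesis. In particular, in the isotropic haystack model with many samples, STE converges from every initialization once $\delta_{\rm S}>\max\{\gamma,2/(D-d-2)\}$. Finally, we answer a question of Lerman and Zhang on the admissible initial angle in the generalized haystack model.

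## 1. Introduction

In robust subspace recovery (RSR), $n_1$ inliers lie on an unknown $d$-subspace $L_*\subset\mathbb R^D$, $n_0$ outliers lie off it, and the task is to find $L_*$. Yu, Zhang and Lerman [14] introduced STE for this problem. It modifies Tyler's M-estimator (TME) [12] by replacing the $D-d$ smallest eigenvalues of each iterate with $\gamma$ times their mean, where $0<\gamma<1$. This paper studies when, from where, and how fast STE converges to $L_*$.

### 1.1 Previous Relevant Theories

The difficulty of RSR is measured by
$$\delta_{\rm S}=\frac{n_1/d}{n_0/(D-d)}.$$
For $\delta_{\rm S}<1$ the worst case is Small Set Expansion hard [5]. Under a stability condition, TME recovers $L_*$ for $\delta_{\rm S}>1$ [15] and also for $\delta_{\rm S}=1$ [10]. Its rate at that boundary is studied in [2]. Methods based on the $\ell_1$ energy can tolerate $\delta_{\rm S}<1$ on favorable data, either locally [11] or globally [8].

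To our knowledge, the strongest guarantee for STE is the following theorem of Lerman and Zhang. Its quantities are defined in Section 3.1.

**Theorem 1.1 ([9, Theorem 3.1]).** *Suppose that $\delta_{\rm S}>\gamma$, that the inliers have a positive definite TME with condition number $\kappa_{\rm in,*}$, and that*
$$\kappa_1\ge\frac{30\delta_{\rm S}-2\gamma}{\delta_{\rm S}-\gamma}\cdot\frac{\kappa_{\rm in,*}\mathcal A}{\delta_{\rm S}}\Big(\frac{\mathcal A}{\delta_{\rm S}-\gamma}+\frac{\kappa_2\mathcal R}{\gamma}(1+\kappa_{\rm in,*})\Big).\tag{1.1}$$
*Then the STE subspaces satisfy $\sin\angle(L^{(k)},L_*)\le\frac{\mathcal A\kappa_{\rm in,*}}{\delta_{\rm S}\kappa_1}\big(\frac{\delta_{\rm S}+\gamma}{2\delta_{\rm S}}\big)^{k-1}$.*

In the generalized haystack model with $D-d\ge3$, this admits initial angles of order $\delta_{\rm S}$. Lerman and Zhang ask whether that order is optimal, and whether the cross-alignment of the outliers yields a larger basin.

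### 1.2 Contributions

1. **Threshold.** A counting quantity $\delta_*\le\delta_{\rm S}$ decides whether $L_*$ is attracting, and the rate is exactly $\gamma/\delta_*$. No inlier TME is needed. At the threshold, for inliers in general position, the sign of one explicit number decides (Theorem 3.2).
2. **Basin.** We weaken (1.1), and give a second condition based on cross-alignment (Theorem 3.3). The latter is optimal up to an absolute constant in the range stated in Proposition 3.4.
3. **Global convergence.** A deterministic condition gives convergence from every initialization (Theorem 3.5). It holds in haystack models with arbitrarily small $\delta_{\rm S}$ when the codimension is large (Theorem 3.6).
4. **The two questions of [9].** The order $\delta_{\rm S}$ is optimal whenever the outlier cross-covariance is nonzero. When it vanishes, angles of order $\sqrt{\delta_{\rm S}}$ are admissible (Theorem 3.7).

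### 1.3 Inlier–Outlier Model and Notation

The dataset $\mathcal X$ is a multiset of $N$ nonzero points, with $\mathcal X_{\rm in}=\mathcal X\cap L_*$ and $\mathcal X_{\rm out}=\mathcal X\setminus L_*$. We assume that the inliers span $L_*$ and that $n_0\ge1$. Put $q=D-d$ and $b=n_0/q$.

We write $x=(z,y)$ in orthonormal coordinates for $L_*\oplus L_*^\perp$, and index the corresponding matrix blocks by $1$ and $2$. Eigenvalues are ordered as $\sigma_1\ge\sigma_2\ge\cdots$. The norm $\|\cdot\|$ is Euclidean or spectral, $P_L$ is the orthogonal projector onto $L$, and $\angle$ is the largest principal angle.

### 1.4 Structure of the Rest of the Paper

Section 2 recalls the algorithm, Section 3 states the results, and Section 4 proves them. Section 5 lists what remains open. The appendix proves one auxiliary lemma.

## 2. Brief Review of the STE Algorithm

STE is invariant under rescaling its iterate $\Sigma\succ0$. We therefore work with $W=\sigma_D(\Sigma)\Sigma^{-1}$, which has norm one, and with its block $E=W_{11}$. Define
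$$A(E)=\frac1b\sum_{\mathcal X_{\rm in}}\frac{zz^\top}{z^\top Ez},\qquad B(W)=\frac1b\sum_{\mathcal X_{\rm out}}\frac{xx^\top}{x^\top Wx},\qquad Z=\begin{pmatrix}A&0\\0&0\end{pmatrix}+B.$$
Write $Z=U\Lambda U^\top+V\Lambda'V^\top$, where $\Lambda$ holds the $d$ largest eigenvalues and ties are broken arbitrarily. Let $\bar\sigma=\operatorname{tr}\Lambda'/q$, which is positive because $\operatorname{rank}Z>d$. One STE step is
$$W^+=\tau U\Lambda^{-1}U^\top+VV^\top,\qquad \tau=\gamma\bar\sigma,\tag{2.1}$$
and the new subspace $L^+$ is the range of $U$. The iterates are denoted by $W^{(k)}$ and $L^{(k)}$, and $\theta_k=\angle(L^{(k)},L_*)$.

Call $\Sigma$, or $W$, *spiked* if the $q$ smallest eigenvalues of $\Sigma$ coincide. Then $P_{L^\perp}\preceq W\preceq I$, where $L$ is a leading $d$-dimensional eigenspace of $\Sigma$. The initializations $I$ and $P_{\hat L}+\alpha I$ are spiked, and so is every iterate with $k\ge1$.

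## 3. Statement and Discussion of the Recovery Theory

### 3.1 Key Quantities

**Quantities of an iterate.** Put
$$\epsilon=\|E\|,\qquad \kappa=\|[W^{-1}]_{22}\|\ge1,$$
and let $\epsilon_k$ be the value of $\epsilon$ at $W^{(k)}$. The initialization parameters of [9] are $\kappa_2=\kappa$ and $\kappa_1=1/(\epsilon\kappa)$, evaluated at $W^{(0)}$.

Let $W$ be spiked, $\theta=\angle(L,L_*)$ and $\varrho=\sigma_{d+1}(\Sigma)/\sigma_d(\Sigma)\le1$. The bounds $P_{L^\perp}\preceq W\preceq P_{L^\perp}+\varrho P_L$ and interlacing give
$$\max\{\sin^2\theta,\varrho\}\le\epsilon\le\sin^2\theta+\varrho,\qquad \cos^2\theta\, I\preceq W_{22}\preceq I,\qquad\|W_{21}\|\le\sqrt\epsilon.\tag{3.1}$$

We say that STE *collapses onto $L_*$* if $\epsilon_k\to0$. By (3.1), this means that $L^{(k)}\to L_*$ and that the ratio $\varrho$ tends to zero. It is the mode of convergence obtained in the proof of Theorem 1.1. We call $L_*$ *attracting* if STE collapses onto it from every $\Sigma^{(0)}\succ0$ with sufficiently large $\kappa_1$.

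**Quantities of the inliers.** Define
$$\delta_*=\min_{F\subsetneq L_*}\frac{|\mathcal X_{\rm in}\setminus F|}{b\,(d-\dim F)},$$
where $F$ ranges over subspaces. The choice $F=\{0\}$ shows that $\delta_*\le\delta_{\rm S}$. Equality holds exactly when no subspace $F\subset L_*$ contains more than $n_1\dim F/d$ inliers.

A *certificate* is a pair $(S,\delta)$ with $S\succ0$, $\delta>0$ and $A(S^{-1})\succeq\delta S$. We write $\kappa_S$ for the condition number of $S$. An inlier TME is a solution of $A(S^{-1})=\delta_{\rm S}S$, so it is a certificate.

**Lemma 3.1.** *Every certificate has $\delta\le\delta_*$. Every $\delta\in(0,\delta_*)$ occurs in a certificate.*

This is a variant of the existence theory for TME and radial isotropic position [1, 4, 6]. An upper-bound counterpart is [7, Lemma 2.1]. The appendix gives a proof.

**Quantities of the outliers.** Let $M=b^{-1}\sum_{\mathcal X_{\rm out}}xx^\top/\|y\|^2$, so that $\operatorname{tr}M_{22}=q$. Put
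$$\mathcal A=\|M\|,\quad \mathcal A_\perp=\|M_{22}\|,\quad \mathcal C=\|M_{21}\|,\quad\mathcal T=\operatorname{tr}M,\quad s=\frac1{n_0}\sum_{\mathcal X_{\rm out}}\frac{\|y\|^2}{\|x\|^2}.$$
Here $\mathcal A$ is the alignment statistic of [9], and $\mathcal C$ is the cross-alignment proposed there.

Let $s_0$ and $\lambda_0$ be the values of $\bar\sigma$ and $\sigma_d(A)$ at $W=I$. The relative alignment of [9] is $\mathcal R=\mathcal A/s_0$. Lemma 4.1(a) below gives $s_0\le s$.

### 3.2 The Phase Transition

**Theorem 3.2.**

*(a) If $\delta_*>\gamma$, then $L_*$ is attracting. Every collapsing trajectory satisfies*
$$\epsilon_k^{1/k}\to\gamma/\delta_*,\qquad\sin\theta_k=O(\epsilon_k).$$
*If the inlier TME exists, then $\epsilon_k\asymp(\gamma/\delta_{\rm S})^k$. If also $\mathcal C\ne0$, then $\sin\theta_k\asymp\epsilon_k$.*

*(b) If $\delta_*<\gamma$, no trajectory collapses onto $L_*$.*

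*(c) Suppose that $\delta_{\rm S}=\gamma$, that an inlier TME $S$ exists, and that no two proper subspaces of $L_*$ cover the inliers. Put*
$$\Delta=M_{11}-M_{12}M_{21}/\gamma,\qquad \Delta_*=\Big(\frac1q+\frac1{\gamma d}\Big)\operatorname{tr}(S^{-1}\Delta).$$
*If $\Delta_*>0$, then $L_*$ is attracting, and $kE^{(k)}\to S^{-1}/\Delta_*$ along every collapsing trajectory. If $\Delta_*<0$, no trajectory collapses onto $L_*$.*

Both signs occur in the plane with $L_*$ the first axis. Outliers at $(1,1)$ give $\Delta_*<0$, and outliers split evenly between $(\pm1,1)$ give $\Delta_*>0$. Thus STE can fail at its threshold, in contrast with TME [10]. The limit $\gamma/\delta_*$ in (a) also shows that the upper bound on the rate in [9, Corollary 3.3] is attained.

### 3.3 The Basin of Attraction

**Theorem 3.3.** *Let $(S,\delta)$ be a certificate with $\delta>\gamma$, and let $\rho=(\delta+\gamma)/(2\delta)$.*

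*(a) Choose any $\mathcal X_0\subset\mathcal X_{\rm out}$. Write $M=M^0+M'$, where $M^0$ collects the terms from $\mathcal X_0$. If*
$$\kappa_2\Big(\|M^0_{22}\|+\frac{\kappa_S\mathcal A_\perp\|M'\|}{\delta\kappa_1}\Big)\le\frac{s\gamma(\delta-\gamma)}{24\,\delta},\tag{3.2}$$
*then $\epsilon_k\le\kappa_S\rho^k/\kappa_1$ and $\sin\theta_k\le\frac{\mathcal A\kappa_S}{\delta\kappa_1}\rho^{k-1}$ for all $k\ge1$.*

*(b) Let $\Sigma^{(0)}$ be spiked, $\delta\le1$ and $c_0=10^{-6}$. If*
$$\kappa_S\mathcal C^2\epsilon_0+\Big(\frac{\kappa_S\mathcal T}{\kappa_1}\Big)^2\le c_0\,\delta(\delta-\gamma)\quad\text{and}\quad\kappa_S\mathcal T\epsilon_0\le c_0\gamma,\tag{3.3}$$
*then $\epsilon_k\le\frac32\kappa_S\epsilon_0\rho^{k-1}$ for all $k\ge1$.*

**Comparison with Theorem 1.1.** Take $\mathcal X_0=\emptyset$ and let $S$ be the inlier TME. Since $\mathcal A/s\le\mathcal R$, condition (3.2) holds if
$$\kappa_1\ge\frac{24\,\kappa_{\rm in,*}\kappa_2\mathcal A_\perp\mathcal R}{\gamma(\delta_{\rm S}-\gamma)}.$$
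The right side of (1.1) is at least $56\,\kappa_{\rm in,*}\kappa_2\mathcal A\mathcal R/(\gamma(\delta_{\rm S}-\gamma))$, so (a) contains Theorem 1.1. Near the threshold, the requirement on $\kappa_1$ drops from order $(\delta_{\rm S}-\gamma)^{-2}$ to order $(\delta_{\rm S}-\gamma)^{-1}$.

The set $\mathcal X_0$ exempts outliers that lie close to $L_*$. This matters when $q\le2$, which includes fundamental matrix estimation. For Gaussian outliers in these codimensions $\mathcal A\to\infty$ as $N\to\infty$, so the basin (1.1) shrinks to nothing. The basin (3.2) does not, as shown in Section 4.5.

**Initialization from a subspace.** Let $\Sigma^{(0)}=P_{\hat L}+\alpha I$ with $\sin^2\angle(\hat L,L_*)\le\alpha$. Then $\epsilon_0\le2\alpha$ and $\kappa_2\le2$. Hence (3.3) holds if, for a small absolute constant $c$,
$$\alpha\le\frac c{\kappa_S}\min\Big\{\frac{\delta(\delta-\gamma)}{\mathcal C^2},\ \frac{\sqrt{\delta(\delta-\gamma)}}{\mathcal T},\ \frac\gamma{\mathcal T}\Big\}.\tag{3.4}$$

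**Proposition 3.4 (Optimality).** *Let $\delta\le1/2$ be rational, $\delta^2\le\gamma<\delta$ and $a\ge1$. There is a planar dataset with $\delta_*=\delta_{\rm S}=\delta$, $\kappa_S=1$, $\mathcal C=a$ and $\mathcal T=1+a^2$ on which STE has a fixed point with $L\ne L_*$. This fixed point satisfies (3.3) with $c_0$ replaced by $25$.*

### 3.4 Convergence from Every Initialization

Proposition 3.4 shows that the initialization hypothesis cannot simply be deleted. It can be replaced by a condition on the data alone.

**Theorem 3.5.** *Suppose that, for some $\omega_0,\omega_1,\eta\ge0$, every spiked $W$ with leading subspace $L$ satisfies*
$$B(W)\preceq\big(\sigma_D(B(W))+\omega_0\big)I+\omega_1P_L+\eta W^{-1}.\tag{3.5}$$
*Assume that $\omega_1<\lambda_0$, $\eta<\gamma s_0$ and*
$$\gamma+(1+\gamma)\frac{\omega_0+\eta\bar\kappa}{1-\omega_1/\lambda_0}<\delta_*,\qquad\text{where }\ \bar\kappa=\frac{1+\omega_0+\omega_1+\gamma s_0}{\gamma s_0-\eta}.$$
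*Then STE collapses onto $L_*$ from every $\Sigma^{(0)}\succ0$.*

The parameter $\omega_0$ measures the anisotropy of the reweighted outliers, and $\omega_1$ measures their bias toward the current subspace. The term $\eta W^{-1}$ absorbs the unbounded weights of individual outliers near $L$.

### 3.5 Implications for the Generalized Haystack Model

We use the asymptotic form of the model of [11] adopted in [9]. The inliers and outliers are initial segments of two independent i.i.d. centered Gaussian sequences. The inlier covariance has range $L_*$ and condition number $\kappa_{\rm in}$ on $L_*$. The outlier covariance $\Omega\succ0$ has condition number $\kappa_{\rm out}$. Dimensions and covariances are fixed, and in this model $\delta_{\rm S}$ denotes the limiting ratio as $N\to\infty$.

**Theorem 3.6.** *Let $\delta_{\rm S}>\gamma$. Almost surely, for all large $N$, STE collapses onto $L_*$*

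*(a) from $\Sigma^{(0)}=I$, if $\Omega\propto I$;*

*(b) from every initialization, if $\Omega\propto I$, $q\ge3$ and $\delta_{\rm S}>2\kappa_{\rm in}/(q-2)$;*

*(c) from every initialization, if $q\ge3$ and $\delta_{\rm S}>\gamma+(1+\gamma)\big(\frac{q\kappa_{\rm out}}{q-2}-\frac1{\kappa_{\rm out}}\big)$.*

By Theorem 3.2(b), no initialization collapses when $\delta_{\rm S}<\gamma$. So for isotropic outliers, $\gamma$ is the exact threshold for the default initialization in all dimensions. If $q\ge3$ and $\gamma\ge2\kappa_{\rm in}/(q-2)$, it is also the exact threshold for global convergence.

**Theorem 3.7.** *Let $q\ge3$ and $0<c_*<1/2$. There are $c,C,\delta_0>0$, depending only on $c_*$, the dimensions and the covariances, with the following property. If $\delta_{\rm S}\le\delta_0$ and $c_*\delta_{\rm S}\le\gamma\le(1-c_*)\delta_{\rm S}$, then almost surely, for all large $N$, the initializations $P_{\hat L}+\alpha I$ behave as follows.*

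*(a) STE collapses onto $L_*$ if $\sin^2\angle(\hat L,L_*)\le\alpha\le c\,\delta_{\rm S}^2$. When $\Omega_{21}=0$, the upper limit can be raised to $c\,\delta_{\rm S}$.*

*(b) Let $\Omega_{21}\ne0$. If $\alpha\ge C\delta_{\rm S}^2$, then $L^{(k)}\not\to L_*$ for every $\hat L$, including $\hat L=L_*$. Moreover, there is an $\hat L$ with $\sin\angle(\hat L,L_*)=C\delta_{\rm S}$ for which $L^{(k)}\not\to L_*$ for every $\alpha>0$.*

The first assertion of (a) is due to [9]. The remaining assertions answer the two questions in Section 1.1.

## 4. Proofs of the Main Results

### 4.1 Auxiliary Propositions

A superscript $+$ refers to the next iterate. Split $U=(U_1;U_2)$ and $V=(V_1;V_2)$ into blocks, so that $\sin\theta^+=\|V_1\|=\|U_2\|$.

Given a certificate, normalize $\sigma_d(S)=1$ and put
$$e=\|S^{1/2}ES^{1/2}\|,\qquad u=e\kappa.$$
Then $\epsilon\le e\le\kappa_S\epsilon$ and $u_0\le\kappa_S/\kappa_1$. Since $E\preceq eS^{-1}$,
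$$A\succeq(\delta/e)S\succeq(\delta/e)I.\tag{4.1}$$
The quantity $1/u$ is the Schur-complement ratio of [9], and (4.1) and the bound $B\preceq\kappa M$ below come from [9, Lemma 4.2]. The main new ingredient is the matrix inequality in Lemma 4.1(b). Part (c) is a weighted argument of Davis–Kahan type [3].

**Lemma 4.1.** *Let $\lambda=\sigma_d(A)$, $\beta=\|B_{22}\|$, $\zeta=\|V_1^\top AV_1\|$ and $\xi=\frac32\|Z_{11}^{-1/2}B_{12}\|^2$.*

*(a) We have $x^\top Wx\ge\|y\|^2/\kappa$ for all $x$, and hence $B\preceq\kappa M$. Moreover,*
$$\bar\sigma\le\operatorname{tr}B_{22}/q\le\min\{\beta,\kappa\},\qquad\zeta\le\beta-\sigma_D(B),\qquad\kappa^+\le1+\beta/\tau.$$

*(b) We have $E^+\preceq(\tau+\zeta)A^{-1}$, and hence $e^+\le e(\tau+\zeta)/\delta$. Also,*
$$\frac{\|Z_{21}\|}{2\|Z\|}\le\sin\theta^+\le\sqrt{\zeta/\lambda}.$$

*(c) If $\beta\le\lambda/10$, then*
$$\zeta\le\xi,\qquad\kappa^+\le1+\frac\xi\tau,\qquad\bar\sigma\ge\frac{\operatorname{tr}B_{22}}q-\xi,\qquad u^+\le\frac\gamma\delta\Big(1+\frac\xi\tau\Big)^2u.$$

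*Proof.* (a) The minimum of $x^\top Wx$ over $z$ is $y^\top([W^{-1}]_{22})^{-1}y$, which gives the first claim. Since $Z_{22}=B_{22}$, interlacing gives $\operatorname{tr}\Lambda'\le\operatorname{tr}B_{22}\le\kappa q$ and $\|\Lambda'\|\le\beta$. The identity $V_1^\top AV_1=\Lambda'-V^\top BV$ then bounds $\zeta$. Finally, $(W^+)^{-1}\preceq Z/\tau+I$ bounds $\kappa^+$.

(b) From $U_1^\top AU_1\preceq U^\top ZU=\Lambda$ we get $\|A^{1/2}U_1\Lambda^{-1/2}\|\le1$. Therefore, by (2.1),
$$A^{1/2}E^+A^{1/2}=\tau A^{1/2}U_1\Lambda^{-1}U_1^\top A^{1/2}+A^{1/2}V_1V_1^\top A^{1/2}\preceq(\tau+\zeta)I.$$
Combining this with (4.1) bounds $e^+$. The upper bound on the angle is $\lambda\|V_1\|^2\le\zeta$. Since $Z$ commutes with $P_{L^+}$,
$$\|Z_{21}\|=\|ZP_{L_*}-P_{L_*}Z\|\le2\|Z\|\,\|P_{L_*}-P_{L^+}\|,$$
which is the lower bound.

(c) Put $X=Z_{11}^{1/2}V_1$ and $\chi=\frac23\xi$. Since $Z\succeq0$, we have $\chi\le\beta$. The first block row of $ZV=V\Lambda'$ reads
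$$X=-Z_{11}^{-1/2}B_{12}V_2+Z_{11}^{-1}X\Lambda'.$$
Thus $\|X\|\le\sqrt\chi+\|X\|/10$, and so $\zeta\le\|X\|^2\le\chi/0.81\le\xi$. In particular $\|V_1\|^2\le\zeta/\lambda\le1/8$, so the square matrix $V_2$ satisfies $V_2^\top V_2\succeq\frac78I$.

Let $Y=U_2\Lambda U_2^\top$. We have $U_2^\top V_2=-U_1^\top V_1$ and $U_1\Lambda U_1^\top\preceq Z_{11}$. Hence $V_2^\top YV_2\preceq X^\top X$, and $\|Y\|\le\frac87\|X\|^2\le\xi$. The bounds on $\kappa^+$ and $\bar\sigma$ now follow from
$$[(W^+)^{-1}]_{22}=Y/\tau+V_2V_2^\top,\qquad \operatorname{tr}\Lambda'\ge\operatorname{tr}(V_2\Lambda'V_2^\top)=\operatorname{tr}(B_{22}-Y).$$
Multiplying the bounds on $e^+$ and $\kappa^+$, and using $\tau\le\gamma\kappa$, gives the bound on $u^+$. ∎

The next lemma describes the iteration near $L_*$. There and in Section 4.2, constants may depend on the dataset and on $\gamma$.

When $\theta^+<\pi/2$, put $K=U_2U_1^{-1}$, so that $\|K\|=\tan\theta^+$. Also put
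$$J=U_1^{-\top}\Lambda U_1^{-1}=Z_{11}+B_{12}K+K^\top B_{21}+K^\top B_{22}K.$$
The equation $ZU=U\Lambda$ and the update (2.1) become
$$B_{21}+B_{22}K=K(Z_{11}+B_{12}K),\qquad q\bar\sigma=\operatorname{tr}B_{22}-\operatorname{tr}(B_{12}K),\tag{4.2}$$
$$E^+=\tau J^{-1}+K^\top K(I+K^\top K)^{-1},\qquad W^+_{21}=K\big(\tau J^{-1}-(I+K^\top K)^{-1}\big).\tag{4.3}$$

**Lemma 4.2.** *Let $W$ be spiked with $\epsilon$ sufficiently small, and put $\nu=\epsilon+\|W_{21}\|\le2\sqrt\epsilon$. Then $B=M+O(\nu)$, and*
$$(1-C\nu)A\preceq\gamma(E^+)^{-1}\preceq(1+C\nu)A,\qquad\sin\theta^++\|W^+_{21}\|\le C\epsilon^+.$$

*Proof.* By (3.1), $W=P_{L_*^\perp}+O(\nu)$. There are finitely many outliers, so $B=M+O(\nu)$. Also $\lambda\ge\lambda_0/\epsilon$. Lemma 4.1(c) therefore applies with $\xi=O(1/\lambda)$, and gives $\bar\sigma=1+O(\nu)$ and $\|K\|=O(1/\lambda)$. Hence $J=A+O(1)$.

By (4.3) and Lemma 4.1(b),
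$$\tau J^{-1}\preceq E^+\preceq(\tau+\xi)A^{-1}.$$
This proves the two-sided bound and shows that $\epsilon^+\asymp1/\lambda$. The last claim follows from (4.3). ∎

### 4.2 Proof of Theorem 3.2

**Attraction when $\delta_*>\gamma$.** By Lemma 3.1, choose a certificate with $\gamma<\delta<\delta_*$. For an arbitrary initialization, Lemma 4.1 gives $\tau+\zeta\le2\beta\le2\kappa\mathcal A_\perp$. Hence
$$e_1\le\frac{2\kappa_S\mathcal A_\perp}{\delta\kappa_1}.\tag{4.4}$$
For spiked $W$ with small $e$, Lemma 4.2 and (4.1) give $e^+\le(1+C\sqrt e)(\gamma/\delta)e$. Thus $L_*$ is attracting.

Letting $\delta\uparrow\delta_*$ shows that $\limsup\epsilon_k^{1/k}\le\gamma/\delta_*$ on every collapsing trajectory. Lemma 4.2 also gives $\sin\theta_k=O(\epsilon_k)$.

**The lower bound on the rate, and part (b).** Let $F$ attain the minimum defining $\delta_*$. Put $j=d-\dim F$, and let $Q\in\mathbb R^{d\times j}$ be an orthonormal basis of the complement of $F$ in $L_*$. Set $\Gamma=Q^\top E^{-1}Q$. Then $Q\Gamma^{-1}Q^\top\preceq E$, and the inliers in $F$ satisfy $Q^\top z=0$. Hence
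$$\operatorname{tr}(\Gamma^{-1}Q^\top AQ)\le|\mathcal X_{\rm in}\setminus F|/b=j\delta_*.\tag{4.5}$$
Along a collapsing trajectory, Lemma 4.2 and the arithmetic–geometric mean inequality give
$$(\det\Gamma^+/\det\Gamma)^{1/j}\le\operatorname{tr}(\Gamma^{-1}\Gamma^+)/j\le(1+o(1))\,\delta_*/\gamma.$$
Since $(\det\Gamma)^{1/j}\ge1/\epsilon$, we obtain $\liminf\epsilon_k^{1/k}\ge\gamma/\delta_*$. This completes the rate in (a). If $\delta_*<\gamma$, it contradicts $\epsilon_k\to0$, which proves (b).

**The exact order when the inlier TME exists.** Let $S$ be the inlier TME, and let $m\le\ell$ be the extreme eigenvalues of $G=S^{-1/2}E^{-1}S^{-1/2}$. Then $\delta_{\rm S}mS\preceq A\preceq\delta_{\rm S}\ell S$. By Lemma 4.2,
$$m^+\ge(1-C\nu)\frac{\delta_{\rm S}}\gamma m,\qquad\ell^+\le(1+C\nu)\frac{\delta_{\rm S}}\gamma\ell.$$
The numbers $\nu_k$ are summable, so $m_k\asymp\ell_k\asymp(\delta_{\rm S}/\gamma)^k$. Thus $\|Z\|\asymp1/\epsilon_k$, while $Z_{21}\to M_{21}$. If $\mathcal C\neq0$, Lemma 4.1(b) gives $\sin\theta_k\gtrsim\epsilon_k$. This completes (a).

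**The critical case: the shape stabilizes.** Keep the notation $G,m,\ell$. Put $h=1-m/\ell$ and $\hat z=S^{-1/2}z/\|S^{-1/2}z\|$. Since $\gamma=\delta_{\rm S}$,
$$\hat A:=\frac{S^{-1/2}AS^{-1/2}}\gamma=\frac d{n_1}\sum_{\mathcal X_{\rm in}}\frac{\hat z\hat z^\top}{\hat z^\top G^{-1}\hat z},\qquad\frac d{n_1}\sum_{\mathcal X_{\rm in}}\hat z\hat z^\top=I.\tag{4.6}$$
We argue as in [9, Lemma 3.4]. If $v$ is a leading unit eigenvector of $G$, then $1/(\hat z^\top G^{-1}\hat z)\ge m(1+h(v^\top\hat z)^2)$. The covering hypothesis and compactness give $c_E\in(0,1]$ such that $\frac d{n_1}\sum(v^\top\hat z)^2\hat z\hat z^\top\succeq c_EI$ for all unit $v$. Therefore $m(1+c_Eh)I\preceq\hat A\preceq\ell I$.

Consider a stretch of a trajectory on which $m$ is large. After one step, Lemma 4.2 gives $\nu=O(1/m)$. From then on, for some $C_1>0$,
$$m^+\ge m(1+c_Eh)-2C_1,\qquad\ell^+\le\ell(1+C_1/m).$$
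Let $C_2=5C_1/c_E$. While $hm\ge C_2$, the number $m$ increases by at least $3C_1$ per step, and $\ell^2/m$ does not increase. Since $m\le\ell^2/m$, this phase is finite.

At its end, $\ell-m\le2C_2$. This bound persists while $m\ge2C_2$, because then
$$\ell^+-m^+\le(1-c_E/2)(\ell-m)+4C_1\le2C_2.$$

**The critical case: the scale drifts.** We now have $G=gI+O(1)$, where $g=\operatorname{tr}G/d$. Expanding (4.6) gives $\operatorname{tr}\hat A/d=g+O(1/g)$ and $A=\gamma gS+O(1)$. By (4.2), (4.3) and Lemma 4.2,
$$K=M_{21}A^{-1}+O(g^{-2}),\qquad W_{21}^+=-K+O(g^{-2}),\qquad E^+=\gamma A^{-1}+O(g^{-2}).$$
So from the next iterate on, $W_{21}=-M_{21}E/\gamma+O(g^{-2})$ and $W_{22}=I+O(g^{-2})$.

Expanding $x^\top Wx=\|y\|^2+2y^\top W_{21}z+z^\top Ez+O(g^{-2})$ gives
$$\operatorname{tr}B_{22}=q+\frac2\gamma\operatorname{tr}(EM_{12}M_{21})-\operatorname{tr}(EM_{11})+O(g^{-2}).$$
With (4.2), this yields $\bar\sigma=1-\operatorname{tr}(S^{-1}\Delta)/(qg)+O(g^{-2})$.

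Next, $J=A+M_{11}+O(1/g)$, so (4.3) gives
$$E^+=\tau\big(A^{-1}-A^{-1}\Delta A^{-1}\big)+O(g^{-3}),\qquad\text{that is,}\qquad(E^+)^{-1}=\frac{A+\Delta}\tau+O(1/g).$$
Taking the trace against $S^{-1}/d$, we arrive at
$$g^+=g+\Delta_*+O(1/g).$$

If $\Delta_*<0$, this is incompatible with $g\to\infty$, so no trajectory collapses. If $\Delta_*>0$ and $\kappa_1$ is large, then $m$ is large at the first iterate by (4.4). The estimates above keep it large, and $g_k/k\to\Delta_*$. The same limit holds on any collapsing trajectory. This proves (c). ∎

### 4.3 Proofs of Theorem 3.3 and Proposition 3.4

Put $\mu=1-\gamma/\delta$, so that $\rho=1-\mu/2$. Since $(1-\mu)(1+\mu/5)^2\le\rho$, Lemma 4.1(c) has the following consequence:
$$\beta\le\lambda/10\ \text{ and }\ \xi\le\tau\mu/5\quad\Longrightarrow\quad u^+\le\rho u\ \text{ and }\ \kappa^+\le1.2.\tag{4.7}$$

**Proof of Theorem 3.3(a).** We show inductively that $u\le\kappa_S/\kappa_1$ and $\kappa\le1.2\kappa_2$.

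Let $p=\|M_{22}^0\|$. By (3.2), $p\le1/24$, so $\|M'\|\ge\mathcal A_\perp-p\ge23/24$. Applying (3.2) again gives $\beta/\lambda\le u\mathcal A_\perp/\delta\le1/23$.

Split $B=B^0+B'$ according to $\mathcal X_0$. Since $B^0\succeq0$ and $Z_{11}\succeq B^0_{11}$,
$$\|Z_{11}^{-1/2}B^0_{12}\|^2\le\|B^0_{22}\|\le\kappa p.$$
Also $\|B'_{12}\|^2\le\|B'_{11}\|\|B'_{22}\|\le\kappa^2\|M'\|\mathcal A_\perp$. Consequently
$$\xi\le3\kappa\big(p+u\|M'\|\mathcal A_\perp/\delta\big)\le0.15\,s\gamma\mu.$$
Because $W\preceq I$, we have $\operatorname{tr}B_{22}/q\ge s$. Hence $\bar\sigma\ge0.85s$ and $\xi\le\tau\mu/5$.

Now (4.7) closes the induction and gives $\epsilon_k\le u_k\le\rho^k\kappa_S/\kappa_1$. Finally, $B\succeq0$ implies $\|B_{12}\|\le\|B\|/2$. Thus
$$\sin\theta^+\le\sqrt{3/2}\,\|B_{12}\|/\lambda\le\mathcal Au/\delta.\qquad∎$$

**Proof of Theorem 3.3(b).** For an outlier put $r=\|z\|/\|y\|$, so that $\mathcal T=b^{-1}\sum(1+r^2)$. For spiked $W$, (3.1) gives
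$$\big|x^\top Wx-\|y\|^2\big|\le\|y\|^2(\epsilon+2\sqrt\epsilon\,r+\epsilon r^2).$$
We also have $0\le\|y\|^2/x^\top Wx\le\kappa$. Using the first bound when $\sqrt\epsilon\,r\le1$, and the second otherwise, we get
$$\Big|\frac{\|y\|^2}{x^\top Wx}-1\Big|\le\kappa(\epsilon+3\sqrt\epsilon\,r).$$
Summing over the outliers gives $\|B_{21}\|\le\mathcal C+4\kappa\sqrt\epsilon\,\mathcal T$. By (4.1),
$$\xi\le48\,\Phi/\delta,\qquad\text{where }\ \Phi=\mathcal C^2e+\mathcal T^2u^2.$$

The triangle inequality in the norm defined by $W$ gives
$$\frac1{1+r\sqrt\epsilon}\le\frac{\|y\|}{\sqrt{x^\top Wx}}\le\frac{1+r\sqrt{\kappa\epsilon}}{\sqrt{1-\epsilon}}.$$
The mean of $r^2$ over the outliers is at most $\mathcal T$. Averaging the squares therefore yields
$$1-2\sqrt{u\mathcal T}\le\frac{\operatorname{tr}B_{22}}q\le\frac{(1+\sqrt{u\mathcal T})^2}{1-\epsilon}.$$

By (3.3), $\Phi_0\le c_0\delta^2\mu$. We show inductively that $\Phi\le2c_0\delta^2\mu$. This bound implies $\epsilon\le u\mathcal T\le0.0015\,\delta$, and hence
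$$\beta\le\lambda/10,\qquad\xi\le10^{-4}\delta\mu,\qquad0.9\le\bar\sigma\le1.1.$$

*Case $\gamma\le\delta/2$.* Here $\mu\ge1/2$. Lemma 4.1 gives $e^+\le(1.1\gamma/\delta+10^{-4})e\le\rho e$ and $\kappa^+\le\delta/\gamma$. The second condition in (3.3) then gives $\mathcal Tu^+\le\mathcal Te_0\delta/\gamma\le c_0\delta$. Hence $\Phi^+\le c_0\delta^2\mu+c_0^2\delta^2\le2c_0\delta^2\mu$.

*Case $\gamma>\delta/2$.* Here $\xi\le\tau\mu/5$, so (4.7) applies. Moreover $e^+\le1.2e$, so $u^+\le1.5e$. For $k\ge1$ it follows that
$$e_k\le u_k\le\rho^{k-1}\min\{u_0,1.5e_0\},$$
and in particular $\Phi_k\le1.5\Phi_0$.

In both cases the induction closes, and $\epsilon_k\le1.5\,e_0\rho^{k-1}$. ∎

**Proof of Proposition 3.4.** Let
$$t^2=\frac{\delta-\gamma}{\gamma(1-\gamma\delta)},\qquad\text{so that}\qquad\frac\delta{1+t^2}=\frac\gamma{1+\gamma^2t^2}.$$
For $0<w<\gamma$, work in coordinates in which $W=\operatorname{diag}(w,1)$. Place all inliers at $(1,-t\sqrt w)$ and all outliers at $(1,\sqrt w/(\gamma t))$, with $n_1/n_0=\delta$. Direct substitution gives
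$$Z=\frac{\delta(1+\gamma t^2)}{1+t^2}\operatorname{diag}(1/w,\,1/\gamma).$$
Hence $W^+=W$, and $L$ is the first axis, which differs from $L_*$.

The tangent of the angle between the two data lines is $\sqrt w\,(t+1/(\gamma t))/(1-w/\gamma)$. It increases from $0$ to $\infty$ on $(0,\gamma)$, so we can choose $w$ to make it $1/a$. Then $\mathcal C=a$, $\mathcal T=1+a^2\le2a^2$ and $w\le\gamma^2t^2/a^2$. Since $\gamma\delta\le1/4$,
$$\kappa_2\le1+t^2\le\frac{4\delta}{3\gamma},\qquad\epsilon_0\le w(1+t^2)\le\frac{16\,\delta(\delta-\gamma)}{9a^2}.$$
Using $\delta^2\le\gamma$, we get $\mathcal T\epsilon_0\le4\gamma$ and
$$\mathcal C^2\epsilon_0+(\mathcal T\epsilon_0\kappa_2)^2\le\Big(\frac{16}9+\Big(\frac{128}{27}\Big)^2\Big)\delta(\delta-\gamma)\le25\,\delta(\delta-\gamma).\qquad∎$$

### 4.4 Proof of Theorem 3.5

All iterates after the initial one are spiked. For these, $W\succeq P_{L^\perp}$ gives $\sigma_D(B)\le\operatorname{tr}(BP_{L^\perp})/q\le1$. Also, $W\preceq I$ gives $\bar\sigma\ge s_0$ and $\lambda\ge\lambda_0$.

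Put $\psi=\beta-\sigma_D(B)$. The $(2,2)$ block of (3.5) gives
$$\psi\le\omega_0+\omega_1\sin^2\theta+\eta\kappa.$$
By Lemma 4.1(a),
$$\kappa^+\le1+\frac{1+\omega_0+\omega_1+\eta\kappa}{\gamma s_0}.$$
Since $\eta<\gamma s_0$, it follows that $\limsup\kappa\le\bar\kappa$ along the trajectory.

Lemma 4.1 also gives $\sin^2\theta^+\le\psi/\lambda_0$. Hence $\psi^+\le\omega_0+\omega_1\psi/\lambda_0+\eta\kappa^+$, and
$$\limsup\psi\le\frac{\omega_0+\eta\bar\kappa}{1-\omega_1/\lambda_0}.$$
Finally, $\tau+\zeta\le\gamma(1+\psi)+\psi$, so $\limsup(\tau+\zeta)<\delta_*$. Choose a certificate with $\delta$ strictly between these two numbers. By Lemma 4.1(b), $e_k$ eventually decreases geometrically. ∎

### 4.5 Proofs of Theorems 3.6 and 3.7

Normalize $I\preceq\Omega\preceq\kappa_{\rm out}I$. Let $\bar A,\bar B,\bar M$ be the population versions of $A,B,M$. Almost surely, $A\to\bar A$ and $B\to\bar B$ uniformly on compact sets of positive definite matrices.

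If $S$ is the inlier covariance on $L_*$, then $\bar A(S^{-1})=\delta_{\rm S}S$. So for each $\delta<\delta_{\rm S}$, the pair $(S,\delta)$ is eventually a certificate, and $\delta_*\to\delta_{\rm S}$.

Put $H=\Omega^{1/2}W\Omega^{1/2}$. The identity $1/v=\int_0^\infty e^{-tv}dt$ and Gaussian integration give
$$\bar B(W)=q\,\Omega^{1/2}\Big(\int_0^\infty(I+2tH)^{-1}\det(I+2tH)^{-1/2}dt\Big)\Omega^{1/2}.\tag{4.8}$$
For spiked $W$, we have $H\preceq\kappa_{\rm out}I$, and at least $q$ eigenvalues of $H$ are at least $1$. Thus $\det(I+2tH)^{-1/2}\le(1+2t)^{-q/2}$. When $q\ge3$, dominated convergence shows that $\bar B$ extends continuously to the compact set of positive semidefinite $W\preceq2I$ with $\sigma_q(W)\ge1$.

**Proof of Theorem 3.6(a).** We first find a basin that does not depend on $N$, for any $\Omega$ and any $q$. Fix $\gamma<\delta<\delta_{\rm S}$, and let $\mathcal X_0$ consist of the outliers with $\|y\|<r_0\|x\|$. Then
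$$\|M^0_{22}\|\le q|\mathcal X_0|/n_0,\qquad\|M'\|\le q/r_0^2,\qquad\mathcal A_\perp\le q,$$
and $s$ has a positive limit. Choose $r_0$ small. Then there is a constant $\kappa_*$ such that, for all large $N$, (3.2) holds whenever $\kappa_2\le2$ and $\kappa_1\ge\kappa_*$.

Now let $\Omega=I$, and consider the population iteration at $W=\operatorname{diag}(E,I)$ with $E\preceq I$. By (4.8), $\bar B=\operatorname{diag}(\bar B_{11},\beta I)$ with $\bar B_{11}\succeq\beta I$, and $\beta\le\kappa=1$. The leading eigenspace is therefore $L_*$, with a strict spectral gap. The next iterate has the same form, and $e^+\le e\gamma/\delta_{\rm S}$.

Starting from $I$, some population iterate thus has $\kappa=1$ and $1/\epsilon\ge2\kappa_*$. Because of the gaps, each of these finitely many steps is continuous in $Z$. So the corresponding empirical iterate satisfies (3.2) for large $N$, and Theorem 3.3(a) applies from there. ∎

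**Proof of Theorem 3.6(b) and (c).** We first verify (3.5) for $\bar B$ with $\eta=0$.

If $\Omega=I$, then by (4.8) the matrix $\bar B$ equals $\sigma_D(\bar B)I$ on $L^\perp$. On $L$, it exceeds this value by at most
$$q\int_0^\infty\frac{2t}{1+2t}(1+2t)^{-q/2}dt=\frac2{q-2}.$$
So we can take $\omega_0=0$ and $\omega_1=2/(q-2)$.

For general $\Omega$, use $I+2tH\preceq\kappa_{\rm out}(1+2t)I$ to get
$$\sigma_1(\bar B)-\sigma_D(\bar B)\le q\int_0^\infty\Big(\kappa_{\rm out}-\frac1{\kappa_{\rm out}(1+2t)}\Big)(1+2t)^{-q/2}dt=\frac{q\kappa_{\rm out}}{q-2}-\frac1{\kappa_{\rm out}}.$$
So we can take this value as $\omega_0$, with $\omega_1=0$.

Next we claim that for each $\eta>0$, almost surely for large $N$,
$$\bar B(W)-\eta I\preceq B(W)\preceq\bar B(W)+\eta W^{-1}\qquad\text{for all spiked }W.\tag{4.9}$$
For the lower bound, note that $B(W)\succeq B(W+tI)$. Choose $t>0$ small using the uniform continuity of $\bar B$, and apply uniform convergence to the compact family $W+tI$.

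For the upper bound, consider the functions
$$x\mapsto\frac{(v^\top x)^2}{(x^\top Wx)(v^\top W^{-1}v)},\qquad W\succ0,\ v\neq0.$$
They take values in $[0,1]$, and their subgraphs are positivity sets of polynomials of degree at most three. They therefore form a bounded VC-subgraph class. Such a class satisfies the uniform strong law of large numbers [13, Sections 2.4 and 2.6], which proves (4.9).

By (4.9), the sample satisfies (3.5) with parameters $(\omega_0+\eta,\omega_1,\eta)$. Moreover, $s_0\ge\sigma_D(B(I))$ stays bounded below, and $\lambda_0\to\sigma_d(\bar A(I))\ge\delta_{\rm S}/\kappa_{\rm in}$. For small $\eta$, Theorem 3.5 gives both claims. ∎

**Proof of Theorem 3.7(a).** Since $q\ge3$, the strong law gives $M\to\bar M$. Gaussian conditioning gives
$$\bar M_{21}=q\,\mathbb E\big[yy^\top/\|y\|^2\big]\,\Omega_{22}^{-1}\Omega_{21}.$$
So $\bar M_{21}=0$ exactly when $\Omega_{21}=0$. Apply (3.4) with $\delta=(1-c_*/2)\delta_{\rm S}$. ∎

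**Proof of Theorem 3.7(b).** We construct an invariant set from which $L_*$ cannot be approached. Constants depend only on $c_*$, the dimensions and the covariances.

As $\epsilon\to0$, we have $\bar B(W)\to\bar M$, and $\bar M_{21}\ne0$. So there are $c_1,C_1,\bar\epsilon>0$ such that $\bar B$ satisfies the following for all spiked $W$, with a factor of two to spare:
$$c_1I\preceq B\preceq C_1I,\qquad\text{and}\qquad\|B_{21}\|\ge c_1\ \text{ if }\epsilon\le\bar\epsilon.\tag{4.10}$$
We also need the bound
$$\|\bar A(E)\|\le\frac{C_2\delta_{\rm S}}{\sqrt{\epsilon\,\sigma_d(E)}}.\tag{4.11}$$
It is immediate for $d=1$. For $d\ge2$, let $v$ be a leading unit eigenvector of $E$, and let $t=v^\top z/\|z\|$. Then $z^\top Ez/\|z\|^2\ge\frac12(\epsilon t^2+\sigma_d(E))$, and $t$ has a bounded density on $[-\frac12,\frac12]$. Integrating bounds $\operatorname{tr}\bar A$ as in (4.11).

Let $R=c_2/\delta_{\rm S}$, where $c_2$ is a small constant. Afterwards, choose $\delta_0$ small enough for the estimates below. Call a spiked $W$ *trapped* if the sample satisfies (4.10) and $\|A\|\le R$ at $W$.

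*Trapped points stay trapped.* At a trapped point, $\|Z\|\le2R$ and $\tau\ge c_1\gamma$. Hence $W^+\succeq(c_1\gamma/2R)I$.

If $\epsilon\le\bar\epsilon$, Lemma 4.1(b) gives
$$\sin\theta^+\ge c_1/(4R).\tag{4.12}$$
If $\epsilon>\bar\epsilon$, testing $A$ on a leading eigenvector of $E$ gives $\sigma_d(A)\le n_1/(b\bar\epsilon)\le C_1$. Then by (3.1),
$$\epsilon^+\ge\tau/\sigma_d(Z)\ge c_1\gamma/(2C_1)\ge(c_1/4R)^2.$$

In both cases, $W^+$ lies in the compact set
$$\mathcal U=\big\{W\text{ spiked}:\ W\succeq(c_1\gamma/2R)I,\ \ \epsilon\ge(c_1/4R)^2\big\}.$$
On $\mathcal U$, (4.11) gives
$$\|\bar A\|\le C_3\delta_{\rm S}R^{3/2}\gamma^{-1/2}\le C_3\sqrt{c_2/c_*}\,R\le R/2.$$
By uniform convergence, every point of $\mathcal U$ is trapped for large $N$.

*Trapped trajectories do not converge to $L_*$.* Suppose that $\theta_k\to0$. By (3.1), $\epsilon_k\le\sin^2\theta_k+\gamma\le\bar\epsilon$ for large $k$. Then (4.12) gives a contradiction.

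*The stated initializations are trapped.* We have $W^{(0)}=P_{\hat L^\perp}+\frac\alpha{1+\alpha}P_{\hat L}$. For $\alpha\ge C\delta_{\rm S}^2$, these matrices lie in a compact set of positive definite matrices, so (4.10) holds for large $N$. If $C$ is large, then also $\|A\|\le(n_1/b)(1+1/\alpha)\le R$.

For the last assertion, fix $\hat L$ with $\min\{d,3\}$ principal angles equal to $\arcsin(C\delta_{\rm S})$ and the others zero. This is possible because $q\ge3$. Since $W^{(0)}\succeq P_{\hat L^\perp}$, for every $\alpha$ we have
$$\|A\|\le\frac1b\sum_{\mathcal X_{\rm in}}\frac{\|x\|^2}{\operatorname{dist}^2(x,\hat L)}.$$
The summands are integrable. They are constant if $d\le3$, and for $d>3$ the denominator is a Gaussian quadratic form of rank three. The right side therefore converges to at most $C_4/(C^2\delta_{\rm S})$, which is below $R/2$ for large $C$.

Finally, the summands of $B(W^{(0)})$ are continuous in $\alpha/(1+\alpha)\in[0,1]$, and have the integrable envelope $\|x\|^2/\operatorname{dist}^2(x,\hat L)$. So $B\to\bar B$ uniformly in $\alpha$, and (4.10) holds for all $\alpha$ at once. ∎

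## 5. Conclusion

For noiseless data, STE has a sharp transition at $\delta_*=\gamma$, with exact rate $\gamma/\delta_*$ above it. Its basin is controlled by the cross-alignment of the outliers, and for nearly isotropic outliers it contains every initialization.

Several cases remain open:

- Condition (3.3) is valid for all $\gamma<\delta$, but we proved its optimality only for $\gamma\ge\delta^2$.
- At the threshold, we did not treat degenerate inliers or the case $\Delta_*=0$.
- The haystack results are asymptotic in $N$, and we have not shown that the order $\sqrt{\delta_{\rm S}}$ in Theorem 3.7(a) is optimal.
- We have not extended the results to noisy inliers.

## Appendix A. Proof of Lemma 3.1

The inequality (4.5) holds for every $E\succ0$. Taking $E=S^{-1}$ shows that every certificate has $\delta\le\delta_*$.

Conversely, let $0<\delta<\delta_*$ and $a=d(\delta_{\rm S}-\delta)>0$. Consider
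$$f(E)=\frac1b\sum_{\mathcal X_{\rm in}}\log(z^\top Ez)-\delta\log\det E+a\log\operatorname{tr}E^{-1}.$$
This function is scale invariant. Take a minimizing sequence with $\sigma_d(E)=1$, and pass to a subsequence along which orthonormal eigenbases converge. For $1\le j<d$, let $F_j$ be the limit of the span of the last $d-j$ eigenvectors.

An inlier outside $F_j$ eventually satisfies $z^\top Ez\ge c\,\sigma_j(E)$, and there are at least $jb\delta_*$ such inliers. Since the $F_j$ are nested,
$$\frac1b\sum_{\mathcal X_{\rm in}}\log(z^\top Ez)\ge\delta_*\sum_{j=1}^{d-1}j\log\frac{\sigma_j(E)}{\sigma_{j+1}(E)}-C=\delta_*\log\det E-C.$$
Thus $f(E)\ge(\delta_*-\delta)\log\det E-C$ along the subsequence. The subsequence is therefore bounded, and $f$ has a minimizer $E\succ0$. Stationarity gives
$$A(E)=\delta E^{-1}+a\frac{E^{-2}}{\operatorname{tr}E^{-1}}\succeq\delta E^{-1}.$$
So $(E^{-1},\delta)$ is a certificate. ∎
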